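# Gradient estimates for degenerate parabolic systems without a Muckenhoupt condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness and weighted $W^{1,p}$ estimates, $1<p<\infty$, for parabolic systems $u_t-\operatorname{div}(A\nabla u)=\operatorname{div}(\beta F)$ with $A\approx\beta$, in Reifenberg flat domains. The weight $\beta(x,t)\ge0$ is integrable, and the coefficients satisfy one time-integrated oscillation condition. The weight needs no regularity in time, need not be doubling, and may vanish on open sets. The admissible oscillation and flatness are $c/\max\{p,p'\}$, and this order is optimal. The result contains the global theorem of Phan for time-independent Muckenhoupt weights.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $\Omega_T=\Omega\times(0,T)$, and $0\le\beta\in L^1(\Omega_T)$. For $\mathbb R^m$-valued $u$, consider

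$$
\mathcal Pu:=u_t-\operatorname{div}(A\nabla u)=\operatorname{div}(\beta F)\ \text{ in }\Omega_T,\qquad u=0\ \text{ on the parabolic boundary}. \tag{1.1}
$$

The coefficient $A(x,t)$ is a measurable family of linear maps of $\mathbb R^{m\times n}$ with

$$
A\xi\cdot\xi\ge\nu\beta|\xi|^2,\qquad |A|\le\nu^{-1}\beta. \tag{1.2}
$$

Write $d\mu=\beta\,dx\,dt$, $\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$ and $p^*=\max\{p,p'\}$. Let $(f)_{x,r}(t)$ be the Lebesgue mean of $f(\cdot,t)$ over $\Omega_r(x)=\Omega\cap B_r(x)$.

### Previous results

To our knowledge, the best result for (1.1) with a general weight is due to Phan [19, Theorem 1.1]. He proves unique solvability and $\|\nabla u\|_p\le C\|F\|_p$ under the following assumptions, where $n_0=\max\{n-1,1\}$.

- The equation is scalar, $A$ is symmetric, and $\partial\Omega\in C^1$.
- The weight is independent of time and belongs to $A_{\min\{p,1+1/n_0\}}$, with constant at most $M_0$.
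- For a small $\delta(n,\nu,p,M_0)$ obtained by compactness,
$$
\int_Q|A-(A)_{x,r}|^2\beta^{-1}\le\delta^2\mu(Q). \tag{1.3}
$$
Here $x\in\Omega$, $0<t\le T$, $r<R_0$, $Q=\Omega_T\cap(B_r(x)\times(t-h,t])$, and $h=r^2\big(|B_r|^{-1}\int_{B_r(x)}\beta^{-n_0}\big)^{1/n_0}$.

He leaves open whether the condition $\beta\in A_{1+1/n_0}$ is optimal.

The elliptic counterpart is due to Cao, Mengesha and Phan [7]. For elliptic equations with small log-BMO matrix weights, the sharp smallness order $1/p$ was obtained in [4] in the interior and in [3] on Lipschitz domains. Fang and Phan [14, 15] treat a time-independent Muckenhoupt weight multiplying $u_t$. Stronger degeneracies are understood when they depend on time alone [16] or have a prescribed form at the boundary [1, 12, 13]. Those results use different spaces and are complementary to ours. For uniformly parabolic problems in Reifenberg domains, see [5, 11].

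### The result

Put $\tau_{x,r}(I)=\int_I(\beta)_{x,r}\,dt$. We make two assumptions.

**(H)** For all $x\in\Omega$, $0<r\le R_0$ and all intervals $I\subset(0,T)$,
$$
\int_I\big(|A-(A)_{x,r}|\big)_{x,r}\,dt\le\delta\,\big(r^2+\tau_{x,r}(I)\big).
$$

**(R)** For all $x\in\partial\Omega$ and $0<r\le R_0$ there is a unit vector $e$ with
$$
B_r(x)\cap\{(y-x)\cdot e>\delta r\}\subset\Omega_r(x)\subset\{(y-x)\cdot e>-\delta r\}.
$$

Since $\beta$ may vanish on large sets, the solution space needs a definition. Let $\mathcal Y^p$ be the Banach space of distributions $\operatorname{div}(\beta H)$ with $H\in L^p(\mu)$, normed by $\inf\|H\|_p$. Set
$$
Lu(x,t)=\sup_{y\ne x}\frac{|u(y,t)-u(x,t)|}{|y-x|}.
$$
Let $\mathcal V^p$ consist of the continuous functions on $\mathbb R^n\times[0,T]$ that vanish for $t=0$ and for $x\notin\Omega$, and satisfy $Lu\in L^p(\mu)$ and $u_t\in\mathcal Y^p$. By Stepanov's theorem, their classical spatial gradient exists $\mu$-a.e.

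Let $\mathcal W^p$ be the completion of $\mathcal V^p$ in the norm $\|\nabla u\|_p+\|u_t\|_{\mathcal Y^p}$. Under the hypotheses below it is a space of distributions (Section 7). Under Phan's hypotheses it is his space $\mathcal W^{1,p}_*(\Omega_T,\beta)$ (Section 8).

**Theorem 1.** There are $c,C>0$, depending only on $n,m,\nu$, with the following property. Let $1<p<\infty$, and assume (1.2), (H) and (R) with $\delta\le c/p^*$. Then for every $F\in L^p(\mu)$, problem (1.1) has a unique solution $u\in\mathcal W^p$, and
$$
\|\nabla u\|_p+\|u_t\|_{\mathcal Y^p}\le C\,p^*\,\Lambda^{|1/2-1/p|}\,\|F\|_p,\qquad \Lambda=1+R_0^{-n-2}\mu(\Omega_T). \tag{1.4}
$$
If $p\ge p_0:=4(n+2)$, then $u\in\mathcal V^p$, and $u(\cdot,t)\in C^{1-(n+2)/p}(\overline\Omega)$ uniformly in $t$.

**Theorem 2 (sharpness).** For all large $p^*$, the map $\mathcal P:\mathcal W^p\to\mathcal Y^p$ fails to be an isomorphism in each of the following scalar examples, although (H) and (R) hold with $\delta=C(n)/p^*$:

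- (a) $\Omega=B_1$, $\beta=|x_1|^{1/(p^*-1)}$ and $A=\beta\,\mathrm{Id}$;
- (b) the heat equation in a suitable Lipschitz domain, for $n\ge2$.

Theorem 1 contains Phan's theorem and goes beyond it in four ways.

1. **There is no Muckenhoupt or doubling condition.** For example, $\beta=\operatorname{dist}(x,E)^\alpha$ is admissible for every nonempty closed $E\subset\overline\Omega$, every $\alpha>2$, and all $p$ and $T$.
2. **The weight may depend measurably on time.** In this example $E=E(t)$ may vary in any measurable way.
3. **The smallness threshold has the optimal order in $p$.** The constant in (1.4) depends on $\beta,\Omega,T,R_0$ only through $\Lambda$.
4. **Nonsymmetric systems and Reifenberg flat domains are included.**

The difficulty is that $\|\nabla u\|_p$ gives no information where $\beta$ vanishes, so there is no weighted Poincaré inequality on time slices. We use the equation to control a Calderón-type maximal function [6] on intrinsic cylinders, and use that function for a parabolic Lipschitz truncation in the spirit of Kinnunen and Lewis [17].

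We also draw on weight-adapted cylinders [8, 19], Krylov's mean oscillation method [18], the combination of weak $(1,1)$ bounds with an $L^{1/2}$ excess [9], and the good-$\lambda$ ideas of [2, 20].

## 2. Reductions and intrinsic cylinders

In Sections 2–7, constants $C$ depend only on $n,m,\nu$, and $\delta>0$ is below a threshold with the same dependence. Both hypotheses persist when $\delta$ is increased.

By scaling, take $R_0=1$. For $r\le1$, (R) gives $|\Omega_r(x)|\approx r^n$ if $x\in\Omega$, and $|B_r(x)\setminus\Omega|\approx r^n$ if $x\in\partial\Omega$.

We replace $\beta$ by the comparable weight $\operatorname{tr}A/(mn)$, adjusting $F$, $\nu$ and $\delta$ by bounded factors. Then
$$|\beta-(\beta)_{x,r}|\le|A-(A)_{x,r}|.$$

Call $A$ *regular* if $\beta$ and $1/\beta$ are bounded. **Through Section 6, $A$ is regular.** These bounds never enter the constants $C$.

Let $\mathcal H^s$ be the unweighted space of $u\in L^s(0,T;W_0^{1,s}(\Omega))$ with $u_t\in L^s(0,T;W^{-1,s}(\Omega))$ and $u(0)=0$. Until the end of Proposition 7, $u\in\mathcal H^2$ solves (1.1), and
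$$
g:=|\nabla u|+|F|\in L^s,\qquad s\ge p_0,\qquad q:=s/2\ge2(n+2).
$$
Extend $u$ and $F$ by zero for $x\notin\Omega$ and for $t<0$. Put $A=\mathrm{Id}$ and $\beta=1$ for $t<0$. Then (H) and the equation hold on $X=\Omega\times(-\infty,T)$. We write the equation as
$$u_t=\operatorname{div}J,\qquad J=A\nabla u+\beta F,\qquad |J|\le C\beta g.$$

For $z=(x,t)\in X$ and dyadic $r\le1$, define
$$
I_r(z)=\Big\{t'<T:\Big|\int_t^{t'}(\beta)_{x,r}\Big|<r^2\Big\},\qquad Q_r(z)=\Omega_r(x)\times I_r(z).
$$
Then $\mu(Q_r(z))\approx r^{n+2}$.

If $x,y\in\Omega$ and $B_\rho(y)\subset B_r(x)$, then (H) gives
$$|\tau_{y,\rho}(I)-\tau_{x,r}(I)|\le C(r/\rho)^n\delta\,(r^2+\tau_{x,r}(I)).$$
Hence, if $\rho\ge\theta r$ and $\delta\le\delta(n,\theta)$,
$$
\tau_{y,\rho}(I)<\rho^2\quad\Longrightarrow\quad\tau_{x,r}(I)<2\rho^2. \tag{2.1}
$$
We use only one value of $\theta\le1/64$, fixed in Lemma 6. It follows that
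$$
Q_{r/2}(z)\subset Q_r(z),\qquad Q_r(z)\cap Q_r(z')\ne\emptyset\ \Longrightarrow\ Q_r(z')\subset Q_{4r}(z)\quad(r\le1/4). \tag{2.2}
$$
For the second inclusion, the relevant time interval is covered by three intervals, each with $\tau_{x,4r}<2r^2$.

By (2.2), Vitali's covering lemma holds with enlargement factor $4$. Lebesgue differentiation holds along these cylinders because $A$ is regular. Write $\langle f\rangle_Q$ for the $\mu$-mean, and put
$$M_qf(z)=\sup_{r\le1/4}\langle|f|^q\rangle_{Q_r(z)}^{1/q}.$$
Vitali's lemma gives, with $C$ independent of $q$,
$$
\mu\{M_qf>\ell\}\le C\ell^{-q}\int_{\{2|f|>\ell\}}|2f|^q\,d\mu. \tag{2.3}
$$

The central quantities are
$$
N(z)=\sup_{r\le1/64}\ r^{-1}\operatorname*{osc}_{B_r(x)\times I_r(z)}u,\qquad W=N+g.
$$

Let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$, and let $Z_\rho(z)=\{z':d(z,z')<\rho,\ t'<T\}$ be the standard cylinder.

We need the qualitative fact that **$u$ is continuous and $W\in L^s(X,\mu)$**. The Lebesgue mean oscillation of $u$ on $Z_\rho(z)$ is at most a constant times $\rho$ times the mean of $g$ on $Z_{2\rho}(z)$. If $B_\rho(x)\subset\Omega$, this is the parabolic Poincaré inequality. Otherwise it follows on each time slice from the exterior density of $\Omega$.

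Since $q>n+2$, Campanato's telescoping argument gives continuity and bounds $N^q$ by a multiple of the standard parabolic maximal function of $g^q$. The constants in this argument depend on the bounds for $\beta$, but we use only finiteness.

## 3. Systems with coefficients depending only on time

Let $\bar A(t)$ satisfy (1.2) with $\beta=1$. Let $\mathbb H$ be $\mathbb R^n$ or $\{x_n>h\}$ with $h<1/64$. Put $D_\rho(z)=Z_\rho(z)\cap(\mathbb H\times\mathbb R)$, omitting $z$ when $z=0$. In this section a solution is a weak solution with $v,\nabla v\in L^2$ that vanishes on the part of $\partial\mathbb H$ in the cylinder.

We use a known estimate. If $z\in\overline{\mathbb H}\times(-\infty,T)$ and $v_t=\operatorname{div}(\bar A\nabla v)$ in $D_{2\rho}(z)$, then
$$
\sup_{D_\rho(z)}|\nabla v|+\rho^{1/2}[\nabla v]_{1/2;D_\rho(z)}\le C\Big(\rho^{-n-2}\int_{D_{2\rho}(z)}|\nabla v|^{1/2}\Big)^2. \tag{3.1}
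$$
The Hölder seminorm refers to $d$. With the $L^2$ mean on the right, this follows from the whole-space and half-space $W^{1,2}_p$ estimates of Dong and Kim [10], by localization, Sobolev embedding and Poincaré's inequality. The usual interpolation and iteration lowers the exponent to $1/2$.

**Lemma 3.**

(a) If $v$ solves the homogeneous system in $D_{1/4}$, then for every constant matrix $\xi$,
$$
\sup_{D_{1/32}}|\nabla v-\xi|+[\nabla v]_{1/2;D_{1/32}}\le C\Psi,\qquad \Psi=\Big(\int_{D_{1/4}}|\nabla v-\xi|^{1/2}\Big)^2.
$$

(b) For $G\in L^2(D_{1/4})$ there is a solution of $w_t-\operatorname{div}(\bar A\nabla w)=\operatorname{div}G$ in $D_{1/4}$ with $\int_{D_{1/4}}|\nabla w|^{1/2}\le C\|G\|_{L^1}^{1/2}$.

*Proof.* (a) If $B_{1/16}\subset\mathbb H$, apply (3.1) to $v-\xi x$.

Otherwise $|h|<1/16$. Subtracting the solution $(x_n-h)\xi e_n$, we may assume $\xi e_n=0$. Apply (3.1) at $z_*=(he_n,0)$ with radius $3/32$. It bounds the $C^{1/2}$ norm of $\nabla v$ on $D_{3/32}(z_*)\supset D_{1/32}$ by $C(|\xi|+\Psi)$.

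The tangential derivatives of $v$ vanish at $z_*$. Also, each small $D_\rho(z_*)$ contains a point where $|\nabla v-\xi|\le C(\rho)\Psi$. Thus
$$|\xi|\le C\rho^{1/2}(|\xi|+\Psi)+C(\rho)\Psi.$$
A small fixed $\rho$ gives $|\xi|\le C\Psi$, which proves (a).

(b) Extend $G$ by zero and $\bar A$ by the identity. In this part take $T=\infty$. The forward solution operator $\mathcal S:G\mapsto\nabla w$ is bounded on $L^2(\mathbb H\times\mathbb R)$. Its adjoint is the solution operator of the transposed backward system.

Let $b\in L^2$ have mean zero and support in $D_\rho(z)$. Let $R\ge2\rho$, and let $|\varphi|\le1$ be supported in $D_{2R}(z)\setminus D_R(z)$. The energy estimate and (3.1) for the backward system give
$$
\Big|\int\mathcal Sb\cdot\varphi\Big|\le\|b\|_{L^1}\operatorname*{osc}_{D_\rho(z)}\mathcal S^*\varphi\le C(\rho/R)^{1/2}\|b\|_{L^1}.
$$
Summing over annuli, the $L^1$ norm of $\mathcal Sb$ outside $D_{2\rho}(z)$ is at most $C\|b\|_{L^1}$. The Calderón–Zygmund decomposition now shows that $\mathcal S$ is of weak type $(1,1)$. Kolmogorov's inequality gives (b). ∎

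## 4. Lipschitz truncation

Fix $z=(x,t)\in X$ and a dyadic $r\le1/4$. Change variables by
$$(x',t')\mapsto\Big(\frac{x'-x}{r},\ r^{-2}\int_t^{t'}(\beta)_{x,r}\Big),$$
divide $u$ by $r$, and divide $A$ and $\beta$ by $(\beta)_{x,r}$. This preserves the equation, the intrinsic cylinders, all $\mu$-means, and the values of $\nabla u$, $F$ and $N$. We keep the same notation.

The cylinder $Q_r(z)$ becomes $Q_1=Z_1\cap X$, and $(\beta)_{0,1}\equiv1$. Thus $\bar A=(A)_{0,1}$ is uniformly elliptic, and
$$
\int_{Q_1}\big(|A-\bar A|+|\beta-1|\big)\,dx\,dt\le C\delta. \tag{4.1}
$$

If $B_1\subset\Omega$, take $\mathbb H=\mathbb R^n$. Otherwise apply (R) with radius $2$ at a boundary point in $B_1$. After a rotation, we obtain $\mathbb H=\{x_n>h\}$ with
$$
B_1\cap\mathbb H\subset\Omega_1(0)\subset\{x_n>h-4\delta\},\qquad h<4\delta. \tag{4.2}
$$
Set
$$
\lambda=\delta^{-1/q}\langle W^q\rangle_{Q_1}^{1/q},\qquad \varepsilon=\delta^{1/(n+2)},\qquad \mathcal E=\delta\lambda+\langle|F|\rangle_{Q_1}.
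$$

**Lemma 4.** There are a compact set $K\subset D_{1/2}$ and a function $\tilde u$ on $D_{1/4}$ with the following properties, where $O=(Z_{1/2}\cap X)\setminus K$.

1. On $K$ we have $1/2\le\beta\le2$. Moreover $|O|+\mu(O)\le C\delta$ and $\int_Og\,d\mu\le C\delta\lambda$.
2. For every $z'\in Z_{1/4}\cap X$, $\operatorname{osc}_{Z_\varepsilon(z')}u\le C\lambda\varepsilon$.
3. We have $\tilde u=0$ near $\partial\mathbb H$, $|\tilde u-u|\le C\lambda\varepsilon$, $|\nabla\tilde u|\le C\lambda$, and $\nabla\tilde u=\nabla u$ a.e. on $K\cap D_{1/4}$.
4. In $D_{1/4}$, $\tilde u_t-\operatorname{div}(\bar A\nabla\tilde u)=\operatorname{div}G$, with $G\in L^2$ and $\|G\|_{L^1}\le C\mathcal E$.

*Proof.* **The good set.** Fix a small $\eta=\eta(n)$. Consider the points $z'=(x',t')\in D_{1/2}$ at which
$$
W\le\lambda,\qquad \tfrac12\le\beta\le2,\qquad \operatorname{dist}(x',\partial\mathbb H)\ge\delta,\qquad \sup_{\rho\le1/2}\rho^{-n-2}\int_{Z_\rho(z')\cap X}|\beta-1|\le\eta.
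$$
By Chebyshev's inequality, (4.1), (4.2) and the standard weak maximal inequality, these points fill $Z_{1/2}\cap X$ up to Lebesgue measure $C\delta$. Choose a compact set $K$ of them with $|O|\le C\delta$. Then (4.1) gives $\mu(O)\le C\delta$, and Hölder's inequality completes property 1.

Let $z'\in K$, and let $\rho\le1/16$ be dyadic. For $|t''-t'|<\rho^2/4$ and $t''<T$,
$$\Big|\int_{t'}^{t''}(\beta)_{x',\rho}\Big|\le\rho^2/4+C\eta\rho^2<\rho^2.$$
So $Z_{\rho/2}(z')\subset B_\rho(x')\times I_\rho(z')$. The original radius $\rho r$ is at most $1/64$, so the bound $N(z')\le\lambda$ applies and gives
$$
|u(z'')-u(z')|\le4\lambda\,d(z',z'')\qquad\text{for }z'\in K,\ z''\in Z_{1/32}(z'). \tag{4.3}
$$
Since $|O|\le C\delta$, every point of $Z_{1/4}\cap X$ is within distance $C\varepsilon$ of $K$. Property 2 follows.

**The truncation.** Take a parabolic Whitney cover of $\mathbb R^{n+1}\setminus K$. It consists of boxes $P_j=U_j\times I_j$ of bounded overlap, where $U_j$ is an axis-parallel cube of side $r_j\approx d(P_j,K)$ and $|I_j|=r_j^2$. Take a subordinate partition of unity with $r_j|\nabla\chi_j|+r_j^2|\partial_t\chi_j|\le C$.

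Keep only the boxes that meet $D_{1/4}$, and work in $\mathbb H\times(-\infty,T)$. These boxes have $r_j\le C\varepsilon$, so their parts in this region lie in $O$. Let $z_j\in K$ be a nearest point to $P_j$.

- If $U_j\subset\mathbb H$, put $u_j=u(z_j)$. Choose a standard bump $\zeta_j\in C_c^\infty(U_j)$ with integral $1$.
- Otherwise put $u_j=0$ and $\zeta_j=0$.

In the second case, $z_j$ has distance between $\delta$ and $Cr_j$ from $\partial\mathbb H$. By (4.2) it is within $Cr_j$ of a zero of $u$. So in both cases (4.3) gives $|u-u_j|\le C\lambda r_j$ on $P_j$.

Define
$$
b_j=\chi_j(u-u_j)-\zeta_j\int\chi_j(u-u_j)\,dx,\qquad \tilde u=u-\sum_jb_j.
$$
Each $b_j$ is supported in $P_j$, with $|b_j|\le C\lambda r_j$ and $|\nabla b_j-\chi_j\nabla u|\le C\lambda$. By bounded overlap, the series and its spatial gradient converge in $L^2$.

On $D_{1/4}$ we have $\sum\chi_j=1_{K^c}$, which gives the bounds and the identity in property 3. Near $\partial\mathbb H$ the sum is locally finite and only boxes of the second kind contribute. Hence $\tilde u=0$ there.

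**The equation.** With $f_j=(u-u_j)\partial_t\chi_j-J\nabla\chi_j$,
$$
\partial_tb_j=\operatorname{div}(\chi_jJ)+f_j-\zeta_j\int f_j\,dx.
$$
For each $t$, the last two terms equal $\operatorname{div}V_j$ in $\mathbb H$, where $V_j$ is supported in $\overline U_j$ and
$$\|V_j\|_{L^a(\mathbb H)}\le Cr_j\|f_j\|_{L^a(\mathbb H)},\qquad a=1,2.$$
For boxes of the first kind, use Bogovskii's integral formula with the bump $\zeta_j$. Its kernel is bounded by $C|x-y|^{1-n}$. For the second kind, take $V_j=-\big(\int_{x_n}^\infty f_j\,dy_n\big)\otimes e_n$.

Since $r_j|f_j|\le C(\lambda+|J|)$, the series $\sum V_j$ converges in $L^2$. Its $L^1$ norm is at most
$$C\lambda|O|+C\int_Og\,d\mu\le C\delta\lambda.$$
Now $\tilde u_t=\operatorname{div}(1_KJ-\sum V_j)$. So property 4 holds with
$$
G=1_K\big((A-\bar A)\nabla u+\beta F\big)-1_{K^c}\bar A\nabla\tilde u-\sum_jV_j,
$$
by (4.1), properties 1 and 3, and the bound $|\nabla u|\le\lambda$ on $K$. ∎

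## 5. Two pointwise estimates

The first estimate replaces the weighted Poincaré inequality.

**Lemma 5.** If $\delta\le\delta_1$ and $\delta_1$ is small, then a.e. in $X$,
$$
W\le C(\delta_1)M_qg+C\delta_1^{1/(2n+4)}M_qW.
$$

*Proof.* Apply Lemma 4 with $\delta_1$ in place of $\delta$, and extend $\tilde u$ by zero to $Z_{1/4}$. By property 2, $|u|\le C\lambda\varepsilon$ at points of $Z_{1/4}$ with $B_\varepsilon(x)\not\subset\Omega$. These include all points outside $\mathbb H$. So $|u-\tilde u|\le C\lambda\varepsilon$ throughout $Z_{1/4}$.

Properties 1 and 3 give
$$\|\nabla\tilde u\|_{L^{n+2}(Z_{1/4})}\le CM_qg(z)+C\lambda\varepsilon.$$
Morrey's inequality on a suitable time slice $t_*\in(-1/64,0)$ therefore yields
$$\operatorname*{osc}_{B_{1/4}}u(\cdot,t_*)\le CM_qg(z)+C\lambda\varepsilon.$$

Let $(x,t)\in Z_{1/8}$. If $B_\varepsilon(x)\subset\Omega$, test $u_t=\operatorname{div}J$ with a unit-mass bump in that ball and use property 2. This gives
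$$|u(x,t)-u(x,t_*)|\le C\lambda\varepsilon+C\varepsilon^{-n-1}M_qg(z).$$
Otherwise both values are at most $C\lambda\varepsilon$ in size. Since $q\ge2(n+2)$, we conclude that
$$\operatorname*{osc}_{Z_{1/8}}u\le C(\delta_1)M_qg(z)+C\delta_1^{1/(2n+4)}M_qW(z).$$

By (2.1), $B_{1/16}\times I_{1/16}(0)\subset Z_{1/8}$. Taking the supremum over the original radii $r\le1/4$ bounds $N(z)$. Finally, $g\le M_qg$ a.e. ∎

Define the excess and its maximal function by
$$
\Phi(z,r)=\min_\xi\big\langle|\nabla u-\xi|^{1/2}\big\rangle_{Q_r(z)},\qquad \Phi^*(z)=\sup_{r\le1/4}\Phi(z,r)^2.
$$

**Lemma 6.** In $X$,
$$\Phi^*\le C\big(\delta^{1-1/q}M_qW+M_qF+\|\nabla u\|_2\big).$$

*Proof.* Normalize $Q_r(z)$ as in Section 4. Let $\xi$ attain $\Phi(1)$; then $|\xi|\le4\lambda$. Apply Lemma 3(b) to the field $G$ of Lemma 4. Then $v=\tilde u-w$ solves the homogeneous system. Splitting the integral into $K$ and its complement gives
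$$
\int_{D_{1/4}}|\nabla v-\xi|^{1/2}\le C\Phi(1)+C\delta\lambda^{1/2}+C\mathcal E^{1/2}\le C\big(\Phi(1)+\mathcal E^{1/2}\big).
$$

Let $\theta\le1/64$ be dyadic, with $\delta$ small in terms of $\theta$. Let $\xi'$ be a value of $\nabla v$ in $D_{2\theta}$. By Lemma 3(a), $|\xi'|\le C\lambda$ and
$$|\nabla v-\xi'|^{1/2}\le C\theta^{1/4}\big(\Phi(1)+\mathcal E^{1/2}\big)\quad\text{in }D_{2\theta}.$$

By (2.1), $Q_\theta\subset(K\cap D_{2\theta})\cup O$. On the first set, $\nabla u=\nabla v+\nabla w$ and $\beta\le2$. On the second, property 1 of Lemma 4 gives
$$\int_O|\nabla u-\xi'|^{1/2}d\mu\le C(\delta\lambda)^{1/2}.$$
Since $\mu(Q_\theta)\approx\theta^{n+2}$,
$$\Phi(\theta)\le C\theta^{1/4}\Phi(1)+C\theta^{-n-2}\mathcal E^{1/2}.$$

Fix $\theta$ with $C\theta^{1/4}\le1/2$. In the original variables,
$$\Phi(z,\theta r)\le\tfrac12\Phi(z,r)+C\big(\delta^{1-1/q}M_qW(z)+M_qF(z)\big)^{1/2}.$$
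Iterate from the radii $\theta/4<r\le1/4$, at which $\Phi(z,r)^2\le C\|\nabla u\|_2$. ∎

## 6. The estimate for regular coefficients

**Proposition 7.** Let $s\le p\le2s$, $F\in L^p$, and $\delta\le c/p$ with $c$ small. Then
$$
\|W\|_{L^p(X,\mu)}\le Cp\,\Lambda^{1/2-1/p}\|F\|_p.
$$

*Proof.* We may take $\delta=c/p$. Write $f=|\nabla u|$ and $E_\ell=\{f>\ell\}$.

**Step 1: a level-set inequality.** We claim that for a small $\gamma=\gamma(n)$ and all $\ell>C\|f\|_2$,
$$
\mu(E_{(1+1/p)\ell})\le\tfrac16\mu(E_\ell)+\mu\{\Phi^*>\gamma\ell/p\}. \tag{6.1}
$$

For such $\ell$, the set $E_\ell$ occupies at most half of each $Q_{1/4}(z)$, in the measure $\mu$. So for a.e. $z\in E_\ell$ there is $r\le1/16$ such that $E_\ell$ occupies more than half of $Q_r(z)$ and at most half of $Q_{4r}(z)$.

Suppose also that $\Phi^*(z)\le\gamma\ell/p$. Then for some $\xi$ we have $|\nabla u-\xi|\le\ell/(2p)$ on $Q_{4r}(z)$, outside a set of relative measure at most $\sqrt{2\gamma}<1/2$. Some point of the remaining set has $f\le\ell$, so $|\xi|\le\ell+\ell/(2p)$. Hence
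$$
\mu\big(E_{(1+1/p)\ell}\cap Q_{4r}(z)\big)\le\sqrt{2\gamma}\,\mu(Q_{4r}(z))\le C\sqrt\gamma\,\mu(E_\ell\cap Q_r(z)).
$$
Vitali's lemma proves (6.1).

**Step 2: a truncated norm.** For $k>0$ put
$$
\omega(\ell)=\ell^{s-1}\min\{\ell,k\}^{p-s},\qquad \mathcal I(\varphi)=\int_0^\infty\omega(\ell)\,\mu\{|\varphi|>\ell\}\,d\ell.
$$
This functional is finite on $L^s$ and increases to $\|\varphi\|_p^p/p$ as $k\to\infty$. It satisfies $\mathcal I(a\varphi)\le a^p\mathcal I(\varphi)$ for $a\ge1$. Its value on a maximum of functions is at most the sum of its values on them.

For $a>0$,
$$a^q\int_0^a\omega(\ell)\ell^{-q}\,d\ell\le\frac{a\,\omega(a)}{s-q}\le\frac p{s-q}\int_0^a\omega\le4\int_0^a\omega.$$
By (2.3) and Fubini's theorem, $\mathcal I(M_q\varphi)\le C\mathcal I(2\varphi)$. Since $\mathcal I(a\varphi)\le a\,\mathcal I(\varphi)$ for $a\le1$, there is $C_0=C_0(n)$ with
$$
\mathcal I(M_q\varphi)\le\tfrac1{12}\mathcal I(C_0\varphi). \tag{6.2}
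$$

Fix $\delta_1$ in Lemma 5 so that $W\le\max\{CM_qg,\ C_0^{-1}M_qW\}$. As $\mathcal I(aW)$ is finite, (6.2) and absorption give
$$
\mathcal I(aW)\le\mathcal I(Cag)\qquad\text{for every }a>0. \tag{6.3}
$$

**Step 3: absorption.** Since $1/q\le4/p$ and $p\ge12$,
$$p\,\delta^{1-1/q}\le c^{1-4/p}p^{4/p}\le5\sqrt c.$$
Thus, for $\ell>\ell_0:=Cp\|f\|_2$, Lemma 6 bounds the last term of (6.1) by
$$\mu\{C\sqrt c\,M_qW>\ell\}+\mu\{CpM_qF>\ell\}.$$
For $\ell\le\ell_0$ use $\mu(E_\ell)\le\|f\|_2^2/\ell^2$. Integrate against $\omega$, and use $(1+1/p)^p<3$, (6.2) and (6.3):
$$
\tfrac13\mathcal I(f)\le\tfrac16\mathcal I(f)+\tfrac1{12}\mathcal I(C\sqrt c\,g)+\mathcal I(CpF)+\ell_0^p.
$$

Choose $c$ with $C\sqrt c\le1/2$. Then $\mathcal I(C\sqrt c\,g)\le\mathcal I(f)+\mathcal I(F)$. Absorb and let $k\to\infty$ to get
$$\|f\|_p\le Cp\,(\|F\|_p+\|f\|_2).$$
The energy estimate gives $\|f\|_2\le C\Lambda^{1/2-1/p}\|F\|_p$. Now (6.3) finishes the proof. ∎

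**Proposition 8.** Let $A$ be regular, $\bar p\ge p_0$ and $\delta\le c/\bar p$. For bounded $F$, the energy solution satisfies (1.4) for every $p$ with $p^*\le\bar p$. It also satisfies the conclusion of Proposition 7 at the exponent $\bar p$.

*Proof.* If $\delta\le\delta(n)$, the heat operator is an isomorphism from $\mathcal H^{p_0}$ onto $L^{p_0}(0,T;W^{-1,p_0}(\Omega))$ [5, 11].

For $0\le a\le1$, the coefficients $(1-a)\mathrm{Id}+aA$, with weights $1-a+a\beta$, satisfy (1.2) and (H) with the same constants. Proposition 7 with $s=p=p_0$ gives an a priori estimate along this path. By the method of continuity, the energy solution for $A$ lies in $\mathcal H^{p_0}$.

Finitely many applications of Proposition 7 now reach every $p\in[p_0,\bar p]$. Interpolation with the energy estimate covers $2\le p\le p_0$. Duality covers $p<2$, because the transposed, time-reversed coefficients satisfy the same hypotheses. The equation gives the bound for $u_t$. ∎

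## 7. Proof of Theorem 1

We now drop regularity. Three lemmas are needed.

**Lemma 9 (approximation).** There are regular $A_k\to A$ in $L^1(\Omega_T)$ and a.e. that satisfy (1.2), and (H) with $C\delta$, for the weights $\beta_k=\operatorname{tr}A_k/(mn)$.

*Proof.* Divide $(0,T)$ into $k$ equal intervals. Average $A$ in time over each, and add $k^{-1}\mathrm{Id}$. Call the result $B$, with weight $b=\operatorname{tr}B/(mn)$. Then $B\to A$ in $L^1$ as $k\to\infty$.

The coefficient $B$ satisfies (H) with the same $\delta$. Indeed, the same averaging applied to $1_I$ produces a function with values in $[0,1]$ whose superlevel sets are intervals. Integrate (H) over these level sets and use Jensen's inequality.

Let $\rho_k^2=T/k^2$. Applying (H) on one partition interval and using $b\ge1/k$ gives, at every time,
$$
\big(|B-(B)_{x,r}|\big)_{x,r}\le2\delta\,(b)_{x,r}\qquad(r\le\rho_k).
$$

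Put $\Pi B=B\min\{1,\ell/b\}$. For two matrices satisfying (1.2) with their normalized traces $b,b'$ as weights,
$$|\Pi B-\Pi B'|\le C\min\{1,\ell/b'\}\,|B-B'|.$$
Take $B'=(B)_{x,r}$ with $r\le\rho_k$. The mean of $|\Pi B-\Pi B'|$ is then at most $C\delta\min\{b',\ell\}$. Taking traces shows that $(\min\{b,\ell\})_{x,r}\ge\frac12\min\{b',\ell\}$. So $\Pi B$ satisfies (H) with $C\delta$ for $r\le\rho_k$, whatever $\ell$ is.

Choose $\ell$ so large that $\|\Pi B-B\|_{L^1}\le\delta\rho_k^{n+2}$. Then (H) with $C\delta$ also holds for $r>\rho_k$, because of the term $r^2$. Set $A_k=\Pi B$ and pass to a subsequence. ∎

**Lemma 10 (weak continuity).** Let $u_k\to u$ uniformly, all bounded and continuous on $\mathbb R^n\times[0,T]$. Suppose that $\beta_k\to\beta$ in $L^1$ and a.e., and that $\int(Lu_k)^s\beta_k$ is bounded for some $s>1$. Then
$$\int(Lu)^s\beta\le\liminf_k\int(Lu_k)^s\beta_k.$$
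Moreover, $B_k\nabla u_k\rightharpoonup B\nabla u$ in $L^1$ whenever $B_k\to B$ in $L^1$ and $|B_k|\le C\beta_k$.

*Proof.* The first claim follows from $Lu\le\liminf Lu_k$ and Fatou's lemma.

For the second, define componentwise
$$u^\ell(x,t)=\inf_y\{u(y,t)+\ell|x-y|\},$$
and likewise $u_k^\ell$. Their components are $\ell$-Lipschitz in $x$, and $u_k^\ell\to u^\ell$ uniformly. So the gradients converge weak-* in $L^\infty$, and $B_k\nabla u_k^\ell\rightharpoonup B\nabla u^\ell$ in $L^1$.

On $\{Lu_k\le\ell\}$ we have $u_k^\ell=u_k$, and the gradients agree a.e. there. Hence
$$
\int|\nabla u_k-\nabla u_k^\ell|\,\beta_k\le C\int_{\{Lu_k>\ell\}}Lu_k\,\beta_k\le C\ell^{1-s}\int(Lu_k)^s\beta_k.
$$
The same bound holds for $u$. Let $\ell\to\infty$. ∎

Let $\mathcal V^{p'}_{\rm back}$ be defined like $\mathcal V^{p'}$, with vanishing at $t=T$ instead of $t=0$.

**Lemma 11 (integration by parts).** Let $u\in\mathcal V^p$ and $v\in\mathcal V^{p'}_{\rm back}$. Suppose $u_t=\operatorname{div}(\beta H)$ and $-v_t=\operatorname{div}(\beta H')$, with $H\in L^p(\mu)$ and $H'\in L^{p'}(\mu)$. Then
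$$\int H\cdot\nabla v\,d\mu=\int H'\cdot\nabla u\,d\mu.$$

*Proof.* Choose cutoffs $\eta_\varepsilon\in C_c^\infty(\Omega)$ equal to $1$ at distance at least $\varepsilon$ from $\partial\Omega$, with $|\nabla\eta_\varepsilon|\le C/\varepsilon$. With an even spatial mollifier $\rho_\varepsilon$, put
$$S_\varepsilon u=\eta_\varepsilon\,\rho_\varepsilon*(\eta_\varepsilon u).$$
This operator has a symmetric kernel in $C_c^\infty(\Omega\times\Omega)$. So $t\mapsto\int u\cdot S_\varepsilon v\,dx$ is absolutely continuous. It vanishes at both endpoints, which gives
$$\int H\cdot\nabla S_\varepsilon v\,d\mu=\int H'\cdot\nabla S_\varepsilon u\,d\mu.$$

We have $|\nabla S_\varepsilon u|\le CLu$. Away from the boundary this is immediate. Within distance $2\varepsilon$ of it, use $|u(\cdot,t)|\le C\varepsilon Lu(x,t)$ on $B_\varepsilon(x)$. Also $\nabla S_\varepsilon u\to\nabla u$ at points of spatial differentiability. The same holds for $v$, so dominated convergence applies. ∎

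**Existence for bounded data.** Put $\bar p=\max\{p^*,p_0\}$ and $\sigma=1-(n+2)/\bar p$. Decrease $c$ so that Proposition 8 applies to the coefficients of Lemma 9. For bounded $F$, let $u_k$ solve (1.1) with $A_k,\beta_k,F$. Let $N_k,W_k,\mu_k$ be the associated objects, and put $\Gamma_k=\|W_k\|_{L^{\bar p}(X,\mu_k)}$. This sequence is bounded.

By (2.2), for $z=(x,t)\in X$ and dyadic $r\le1/256$,
$$\operatorname*{osc}_{B_r(x)}u_k(\cdot,t)\le4r\inf_{Q_r(z)}N_k\le Cr^\sigma\Gamma_k.$$
Test the equation with a bump in $B_r(x)$, or use the boundary values if $B_r(x)\not\subset\Omega$. For $0\le t<t'\le T$ this gives
$$|u_k(x,t')-u_k(x,t)|\le C\Gamma_k\Big(r^\sigma+r^{-n-1}\mu_k\big(\Omega\times(t,t')\big)^{1-1/\bar p}\Big).$$

The $\beta_k$ are uniformly integrable, so the $u_k$ are uniformly bounded and equicontinuous. Also $Lu_k\le C(N_k+\sup|u_k|)$. By Arzelà–Ascoli and Lemma 10, a subsequence converges uniformly to a solution $u\in\mathcal V^{\bar p}$ of (1.1), with
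$$
\sup_t\|u(\cdot,t)\|_{C^\sigma}+\|Lu\|_{\bar p}\le C\bar p\,\Lambda^2\|F\|_{\bar p}. \tag{7.1}
$$
Lemma 10 also gives $\beta_k\nabla u_k\rightharpoonup\beta\nabla u$ in $L^1$. Testing against bounded fields shows that (1.4) passes to the limit, at both exponents $p$ and $p'$.

**Uniqueness and general data.** Let $u\in\mathcal V^p$ be arbitrary, and write $\mathcal Pu=\operatorname{div}(\beta F)$ with $F\in L^p(\mu)$. For bounded $G$, the preceding step provides $v\in\mathcal V^{\bar p}_{\rm back}$ with
$$-v_t-\operatorname{div}(A^{\mathsf T}\nabla v)=\operatorname{div}(\beta G),$$
satisfying (1.4) at the exponent $p'$. By Lemma 11,
$$
\int G\cdot\nabla u\,d\mu=\int F\cdot\nabla v\,d\mu. \tag{7.2}
$$
Thus (1.4) holds for every $u\in\mathcal V^p$.

The map $\mathcal P:\mathcal V^p\to\mathcal Y^p$ is therefore bounded above and below. Its range is dense, since it contains all bounded data. So it extends to an isomorphism $\mathcal W^p\to\mathcal Y^p$ satisfying (1.4).

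If $p\ge p_0$, then $\bar p=p$. Approximating $F$ by bounded fields and applying (7.1) to differences proves the last assertion of Theorem 1. ∎

**The completion is a space of distributions.** An element of $\mathcal W^p$ determines the distribution $u=\int_0^tu_t$. We check that $u_t=0$ forces $\nabla u=0$.

For $0<\varepsilon<1$, the pair $(\varepsilon A,\varepsilon\beta)$ satisfies our hypotheses. Let $v_\varepsilon$ be its backward solution for a bounded $G$. Lemma 11, extended by continuity in $u$, gives
$$\int(A^{\mathsf T}\nabla v_\varepsilon+\beta G)\cdot\nabla u\,dx\,dt=0.$$
By (7.1) for the measure $\varepsilon\mu$, $v_\varepsilon\to0$ uniformly, while $Lv_\varepsilon$ stays bounded in $L^{\bar p}(\mu)$. Lemma 10 gives $\nabla v_\varepsilon\rightharpoonup0$ in $L^{\bar p}(\mu)$. Hence $\int G\cdot\nabla u\,d\mu=0$ for every bounded $G$, as required.

## 8. Examples, sharpness, and Phan's theorem

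### Examples

Let $A=\beta(x,t)a(t)$, where $a$ is measurable, bounded and uniformly elliptic.

**Weights vanishing on arbitrary sets.** Let $\beta=\operatorname{dist}(x,E(t))^\alpha$ with $\alpha>2$. Here $E(t)\subset\overline\Omega$ is nonempty and closed, and $\beta$ is assumed measurable. Fix $k\ge2$.

If $\operatorname{dist}(x,E(t))\ge kr$, then $\operatorname{osc}_{B_r(x)}\beta\le C(\alpha)k^{-1}\inf_{B_r(x)}\beta$. Otherwise $\beta\le(2kr)^\alpha$ on $B_r(x)$. Thus (H) holds with
$$\delta=C(\alpha,\nu)\big(k^{-1}+Tk^\alpha R_0^{\alpha-2}\big).$$
Choosing $k$ large and then $R_0$ small makes this arbitrarily small. On a $C^1$ domain, Theorem 1 therefore applies for every $p$ and $T$.

**Moving singularities.** Let $\beta=|x-\gamma(t)|^\alpha$, with $\gamma:(0,T)\to\overline\Omega$ measurable, or let $\beta=|x_1|^\alpha$. For small $|\alpha|$, (H) holds with $\delta=C|\alpha|$. To see this, divide the distance function by its supremum on the ball, and integrate the inequality
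$$|y^\alpha-1|\le|\alpha|\,y^{-1/2}|\log y|,\qquad 0<y\le1.$$

### Proof of Theorem 2

Let $p$ be large, and let $\eta$ be a smooth cutoff supported near the origin and equal to $1$ in a smaller neighborhood. In both examples we take $u=t\eta w$.

(a) Put $\alpha=1/(p-1)$ and $w=x_1|x_1|^{-\alpha}$. Then $\beta\nabla w=(1-\alpha)e_1$, so
$$\mathcal Pu=f-\operatorname{div}(t\beta w\nabla\eta),\qquad f=\eta w-t(1-\alpha)\partial_1\eta.$$
Thus $\mathcal Pu=\operatorname{div}(\beta F)$ with the bounded field
$$F=\beta^{-1}e_1\int_0^{x_1}f\,dy_1-tw\nabla\eta.$$
Since $Lu\le C|x_1|^{-\alpha}$, we have $u\in\mathcal V^2$. But $|\nabla w|^p\beta$ is a positive multiple of $|x_1|^{-1}$, so $\nabla u\notin L^p(\mu)$.

(b) Put $\kappa=1-2/p$. Choose a bounded domain, with local Lipschitz constant at most $C/p$, that coincides near $0$ with the wedge $\{0<\vartheta<\pi/\kappa\}$. Here $(\rho,\vartheta)$ are polar coordinates in $(x_1,x_2)$. Take $w=\rho^\kappa\sin\kappa\vartheta$. Then
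$$\mathcal Pu=\eta w+tw\Delta\eta-2t\operatorname{div}(w\nabla\eta)$$
is the divergence of a bounded field, and $u\in\mathcal V^2$. But $|\nabla w|^p=\kappa^p\rho^{-2}$ is not integrable.

Both examples satisfy the hypotheses with $\delta=C/p$ and small $R_0$. For large $p$, Theorem 1 applies with exponent $2$, so $u$ is the only solution in $\mathcal W^2$. Hence there is no solution in $\mathcal W^p$.

Both operators are symmetric and independent of time. If either were an isomorphism at the exponent $p'$, then (7.2) would give $\nabla u\in L^p(\mu)$, a contradiction. ∎

### Recovering Phan's theorem

Assume Phan's hypotheses, with $\delta$ sufficiently small.

*The hypotheses.* Cover an interval $I$ by consecutive intervals of length $h$, with total length at most $|I|+h$. By (1.3) and the Cauchy–Schwarz inequality,
$$\int_I\big(|A-(A)_{x,r}|\big)_{x,r}\,dt\le\delta(|I|+h)(\beta)_{x,r}.$$
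The Muckenhoupt condition gives $h(\beta)_{x,r}\le CM_0r^2$ for small $r$. Thus (H) holds with $CM_0\delta$. A $C^1$ domain satisfies (R) after $R_0$ is decreased.

Also $\mu(\Omega_T)\le C(n,M_0,\Omega)\,T/\lambda_0$, where $\lambda_0=(\int_\Omega\beta^{-n_0})^{1/n_0}$. This is the parameter on which Phan's constant depends.

*The spaces.* Cover $(0,T)$ exactly by the truncated intervals in (1.3). The weight $b(x)=T^{-1}\int_0^T\operatorname{tr}A\,dt$ is comparable to $\beta$ and satisfies
$$\big(|b-(b)_{x,r}|\big)_{x,r}\le C\delta\,(b)_{x,r}.$$
So $\log b$ is within $C\delta$ of a constant outside a small fixed fraction of each $\Omega_r(x)$. The John–Strömberg theorem [20], applied after flattening the boundary, shows that $\log b$ has local BMO seminorm at most $C\delta$.

By the John–Nirenberg inequality, $\beta$ satisfies both the $A_p$ and the $A_{p'}$ condition on $\Omega$. The weighted Poincaré inequalities then show that our norm is equivalent to Phan's. Moreover $1/\beta\in L^p(\mu)$, so $L^\infty(\Omega_T)$ embeds in $\mathcal Y^p$.

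His space is the closure of the smooth functions that vanish near the parabolic boundary. These belong to $\mathcal V^p$, and they are dense in it. Indeed, given $u\in\mathcal V^p$, first delay and mollify it in time. This converges in norm because $\beta$ is independent of $t$. Then apply $S_\varepsilon$ from Lemma 11. The gradients converge in $L^p(\mu)$, and the time derivatives converge uniformly, hence in $\mathcal Y^p$.

Thus $\mathcal W^p=\mathcal W^{1,p}_*(\Omega_T,\beta)$, and Theorem 1 implies [19, Theorem 1.1].
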